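\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mint}{\mathcal M_{\alpha,\mathrm{int}}^N}

\title{Local privacy and random subsampling:\\
a short proof of the minimax rate for Gaussian spectral density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Issartel and Roueff determined the minimax rate for estimating the spectral
density of a stationary Gaussian process under $\alpha$-local differential
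privacy (LDP). The $N$ observations are worth only $N\alpha^4$ when $\alpha\le1$.
We give a short, self-contained proof of their theorem. The lower bound comes
from one comparison: in Kullback--Leibler divergence, a private mechanism
reveals no more than publishing each raw observation independently with
probability of order $\alpha^2$. A covariance is then visible only when two
observations are both published, which has probability of order $\alpha^4$. The
upper bound is attained by releasing one bit per observation, and follows from
the Gaussian Poincar\'e inequality. The same lower-bound proof covers the
sequentially interactive mechanisms recently treated by Issartel, Ly and Roueff.
It also gives a lower bound for pointwise estimation that Issartel and Roueff
left open.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} local differential privacy; spectral density
estimation; minimax rates; erasure channel.

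\section{Introduction}\label{sec:intro}

\textit{Privacy and dependence.}
Sensitive measurements, such as successive locations or meter readings, are
seldom independent, and their dependence is often what one wants to learn. Under
local differential privacy, each measurement is randomized by its owner before
anyone else sees it. For independent data and a small privacy parameter
$\alpha$, this typically multiplies the sample size by $\alpha^2$~\cite{DJW18}.
Issartel and Roueff~\cite{IR26} proved that the factor is $\alpha^4$ for the
spectral density of a Gaussian time series. The purpose of this paper is to
give a simple proof of that result.

\paragraph{Spectral density estimation problem.}
We keep the setting of~\cite{IR26}. A spectral density is a nonnegative, even,
integrable function $f$ on $[-\pi,\pi]$. It defines a centered stationary
Gaussian process $X=(X_t)_{t\in\mathbb Z}$ with autocovariances
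\[
\gamma_f(h)=\operatorname{Cov}(X_0,X_h)=\int_{-\pi}^{\pi}f(\lambda)\cos(h\lambda)\,d\lambda .
\]

\textit{Parameter class.}
Fix $C_0\ge1$, $C_1>0$ and $s>1/2$. Let $\mathcal F=\mathcal F(C_0,C_1,s)$ consist
of the spectral densities with
\[
C_0^{-1}\le\gamma_f(0)\le C_0
\qquad\text{and}\qquad
\sum_{h\in\mathbb Z\setminus\{0\}}|h|^{2s}\gamma_f(h)^2\le C_1^2\,\gamma_f(0)^2 .
\]
By the Cauchy--Schwarz inequality, every $f\in\mathcal F$ satisfies
\begin{equation}\label{eq:Lambda}
\sum_{h\in\mathbb Z}|\gamma_f(h)|\ \le\ \Lambda:=C_0\bigl(1+C_1\sqrt{2\zeta(2s)}\bigr),
\end{equation}
where $\zeta$ is the Riemann zeta function. We identify $f$ with the continuous
sum of its Fourier series.

\paragraph{Local differential privacy.}
A Markov kernel $K$ from $\R$ to a standard Borel space is \emph{$\alpha$-LDP} if
$K(A\mid x)\le e^\alpha K(A\mid x')$ for all $x,x'\in\R$ and all measurable $A$.

\textit{Privacy mechanisms.}
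The statistician sees only $Z=(Z_1,\dots,Z_N)$, where $Z_i$ takes values in a
standard Borel space. Write $[N]=\{1,\dots,N\}$ and $Z_{1:i}=(Z_1,\dots,Z_i)$.
A \emph{sequentially interactive} mechanism $K_{1:N}$ generates these variables
by
\begin{equation}\label{eq:model}
Z_i\mid (X,Z_{1:i-1})\ \sim\ K_i(\,\cdot\mid X_i,Z_{1:i-1}),\qquad i\in[N],
\end{equation}
where the Markov kernel $K_i$ is $\alpha$-LDP in $X_i$ for each fixed value of
$Z_{1:i-1}$. These mechanisms form the class $\Mint$. The \emph{non-interactive}
ones, for which $K_i$ ignores $Z_{1:i-1}$, form the subclass $\mathcal M_\alpha^N$
studied in~\cite{IR26}. Once a mechanism is fixed, $P_f^Z$ is the law of $Z$ and
$\E_f$ is the expectation when $X$ has spectral density $f$.

\paragraph{Minimax risk.}
With $\|\cdot\|$ the norm of $L^2([-\pi,\pi])$, set
\[
\mathcal R_{N,\alpha}=\inf_{K_{1:N}\in\mathcal M_\alpha^N}\ \inf_{\hat f}\
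\sup_{f\in\mathcal F}\ \E_f\|\hat f(Z)-f\|^2 ,
\]
where $\hat f$ ranges over measurable $L^2$-valued estimators. Define
$\mathcal R^{\mathrm{int}}_{N,\alpha}\le\mathcal R_{N,\alpha}$ in the same way with $\Mint$.
Throughout the paper,
\begin{equation}\label{eq:n-eta}
n:=(\alpha^4\wedge1)N,\qquad \eta:=1\wedge2\alpha^2,
\qquad\text{so that}\qquad \eta^2\le4(\alpha^4\wedge1).
\end{equation}

\paragraph{Benchmarks and contributions.}
\textit{Known rates.}
Kroll~\cite{Kro24} gave an upper bound in terms of $N\alpha^4$, with logarithmic
factors, and a lower bound in terms of $N\alpha^2$. The main result
of~\cite{IR26} is that $\mathcal R_{N,\alpha}$ has the exact order
$1\wedge n^{-2s/(2s+1)}$. Issartel, Ly and Roueff~\cite{ILR26} then extended the
lower bound to $\mathcal R^{\mathrm{int}}_{N,\alpha}$.

\textit{Known proofs.}
The difficulty in the lower bound is to control the Kullback--Leibler (KL)
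divergence between two laws of $Z$. In~\cite{IR26}, one removes a latent process
common to the two hypotheses, splits what remains into $1$-dependent sequences,
iterates a conditional contraction along each sequence, and finishes with
perturbation bounds for Gaussian linear predictors. The proof in~\cite{ILR26}
keeps the first and last steps. It replaces the middle ones by a more involved
iteration, supported by conditional independence lemmas. The upper bound
in~\cite{IR26} uses the inequalities of Gebelein and Kolmogorov--Rozanov and a
compactness argument.

\textit{Contributions.}
We compare the private mechanism with a random subsample of the raw data. The
comparison holds for any input law, so no reduction to a special dependence
structure is needed. A subsample of a Gaussian vector is Gaussian, so its
divergence is explicit. One argument then handles all values of $\alpha$, all
lags at once, and both classes of mechanisms. For the upper bound we privatize
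a smooth bounded function of each observation, which reduces the variance
calculation to bounding a gradient. No result of~\cite{IR26,ILR26} is assumed.
Apart from elementary analysis, we use only the five textbook facts listed in
Section~\ref{sec:tools}.

\paragraph{Further related literature.}
\textit{Comparison with erasures.}
The principle behind our lower bound comes from information theory. Polyanskiy
and Wu~\cite[Section~6]{PW17} showed that a channel contracting KL divergence by
a factor $\eta$ is dominated, in the ``less noisy'' order, by the channel that
erases its input with probability $1-\eta$, and that this order tensorizes. They
used this to reprove an inequality of Samorodnitsky~\cite{Sam16}; see~\cite{PW20}
for statistical applications. Our Proposition~\ref{prop:subsampling} is a version
of this principle for interactive mechanisms. Its proof is the recursion
of~\cite[Section~3]{PW17}, which goes back to Evans and Schulman~\cite{ES99}.
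What we add to the lower bound is the observation that this principle and the
Gaussian KL formula suffice for the present problem.

\textit{Contraction under local privacy.}
The one-observation contraction is due to Duchi, Jordan and
Wainwright~\cite{DJW18}, and its conditional form is also used
in~\cite{IR26,ILR26}. Amorino and Gloter~\cite{AG23} bound the KL divergence of a
componentwise privatized vector through the total variation distances of all its
subvectors. Their weights sum to $e^{N\alpha}-1$, whereas ours form a probability
distribution. Butucea, Klockmann and Krivobokova~\cite{BKK25} obtained the
$\alpha^4$ cost for a single autocovariance, without interaction, using Fisher
information.

\textit{Estimators.}
The idea of privatizing a bounded transformation and inverting a Gaussian moment
identity is taken from~\cite{IR26}, where the transformations are signs and
thresholds. We use randomized response~\cite{War65,DJW18} and the known device of
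reading covariances from the logarithm of a characteristic function; see, for
example,~\cite{BTT19}.

\paragraph{Organization of the paper.}
The two bounds are stated in Section~\ref{sec:rates}, and further consequences
in Section~\ref{sec:related}. Section~\ref{sec:tools} proves the tools.
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and the upper bound.

\section{Minimax rates for spectral density estimation}\label{sec:rates}

\subsection{The minimax lower bound}

The following statement contains \cite[Theorem~1]{IR26} and its interactive
extension in~\cite{ILR26}, with an explicit constant.

\begin{theorem}\label{thm:lower}
For all $N\ge2$ and $\alpha>0$,
\[
\mathcal R_{N,\alpha}\ \ge\ \mathcal R^{\mathrm{int}}_{N,\alpha}\ \ge\
\frac{(1\wedge C_1)^2}{288\,\pi\,4^{s}}
\left(1\wedge\bigl[(\alpha^4\wedge1)N\bigr]^{-\frac{2s}{2s+1}}\right).
\]
\end{theorem}

\paragraph{Proof strategy for Theorem~\ref{thm:lower}.}
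As in~\cite{IR26}, we apply Assouad's method to the signs of the first few
autocovariances. This requires a bound on the KL divergence $\D$ between
privatized laws, which is the content of the next theorem.

\begin{theorem}\label{thm:KL}
Let $m>0$, let $f_+,f_-\ge m/(2\pi)$ be spectral densities, and put
$\Delta(h)=\gamma_{f_+}(h)-\gamma_{f_-}(h)$. For all $N\ge1$, $\alpha>0$ and
$K_{1:N}\in\Mint$,
\[
\D\bigl(P^Z_{f_+}\,\big\|\,P^Z_{f_-}\bigr)\ \le\
\frac1{m^2}\left(\frac{\eta}{2}\,N\Delta(0)^2
+\eta^2\sum_{h=1}^{N-1}(N-h)\,\Delta(h)^2\right).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\arabic*),topsep=2pt,itemsep=2pt]
\item The factors $\eta$ and $\eta^2$ are the probabilities that one given index,
and two given indices, belong to a random subsample of rate $\eta$. This is why a
variance costs $\alpha^2$ and a covariance costs $\alpha^4$.
\item Theorem~2 of~\cite{IR26} and Theorem~2 of~\cite{ILR26} assume
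$f_\pm\ge3a/(4\pi)$ and $f_+(\lambda)-f_-(\lambda)=\frac{a\delta}{2\pi}\cos(h\lambda)$
for one lag $h\ge1$. This is the special case where $m=3a/2$,
$\Delta(\pm h)=a\delta/2$, and $\Delta$ vanishes elsewhere. Theorem~\ref{thm:KL}
then gives their bound $C(\alpha^4\wedge1)(N-h)_+\delta^2$ with $C=4/9$.
\end{enumerate}
\end{remark}

\subsection{The matching upper bound: a one-bit estimator}\label{sec:estimator}

\paragraph{Privatization mechanism.}
Let $g(x)=\cos x+\sin x$ and $b=\sqrt2\coth(\alpha/2)$. Given $X$, draw
$Z_1,\dots,Z_N\in\{-b,b\}$ independently with
\begin{equation}\label{eq:mechanism}
\mathbb P(Z_i=\pm b\mid X)=\frac12\Bigl(1\pm\frac{g(X_i)}{b}\Bigr),
\qquad\text{so that}\qquad \E[Z_i\mid X]=g(X_i).
\end{equation}
Since $|g|\le\sqrt2$, these probabilities lie between the two numbers
$\frac12(1\pm\tanh(\alpha/2))$, whose ratio is $e^\alpha$. The mechanism
therefore belongs to $\mathcal M_\alpha^N$.

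\paragraph{Estimator.}
Consider the empirical moments
\[
M_0=\frac1N\sum_{i=1}^NZ_i,\qquad
M_h=\frac1{N-h}\sum_{i=1}^{N-h}Z_iZ_{i+h}\quad(1\le h<N).
\]
We have $g(x)g(y)=\cos(x-y)+\sin(x+y)$. A centered Gaussian variable $G$
satisfies $\E\cos G=e^{-\Var(G)/2}$ and $\E\sin G=0$. Hence
\begin{equation}\label{eq:moments}
\E_fM_0=e^{-\gamma_f(0)/2},\qquad \E_fM_h=e^{\gamma_f(h)-\gamma_f(0)}\quad(1\le h<N).
\end{equation}
For $f\in\mathcal F$, all these means are at least $e^{-2C_0}$. We invert
\eqref{eq:moments} with $\ell(u)=\log(u\vee e^{-2C_0})$, setting
\[
\hat\gamma(0)=-2\ell(M_0),\qquad \hat\gamma(h)=\ell(M_h)-2\ell(M_0)\quad(1\le h<N).
\]
If $n<1$, take $\hat f=0$. Otherwise take
\begin{equation}\label{eq:estimator}
\hat f(\lambda)=\frac1{2\pi}\Bigl(\hat\gamma(0)+2\sum_{h=1}^H\hat\gamma(h)\cos(h\lambda)\Bigr),
\qquad H=\bigl\lfloor n^{1/(2s+1)}\bigr\rfloor .
\end{equation}
Note that $H\le\lfloor\sqrt N\rfloor\le N/2$ for $N\ge2$.

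\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $(C_0,C_1,s)$, such that for all
$N\ge2$ and $\alpha>0$, under the mechanism~\eqref{eq:mechanism},
\[
\sup_{f\in\mathcal F}\E_f\|\hat f-f\|^2\ \le\
C\left(1\wedge\bigl[(\alpha^4\wedge1)N\bigr]^{-\frac{2s}{2s+1}}\right).
\]
\end{theorem}

This is the risk bound of \cite[Theorem~3]{IR26}, over the same class and the
same range of $(N,\alpha)$, for a different procedure. Theorems~\ref{thm:lower}
and~\ref{thm:upper} together give the minimax rate, with or without sequential
interaction.

\section{Related problems and open questions}\label{sec:related}

Theorem~\ref{thm:KL} also gives lower bounds for scalar parameters. The following
proposition is proved in Appendix~\ref{app:related} and is not used elsewhere.

\begin{proposition}\label{prop:related}
Let $N\ge2$, $\alpha>0$ and $K_{1:N}\in\Mint$, and let $T$ be a real-valued
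measurable function of $Z$. There is $c>0$, depending only on $(C_1,s)$, such that:
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=2pt]
\item for $1\le h<N$, \quad
$\sup_{f\in\mathcal F}\E_f(T-\gamma_f(h))^2\ge c\,h^{-2s}\bigl(1\wedge[(\alpha^4\wedge1)(N-h)]^{-1}\bigr)$;
\item for $\lambda_0\in[-\pi,\pi]$, \quad
$\sup_{f\in\mathcal F}\E_f(T-f(\lambda_0))^2\ge c\,\bigl(1\wedge[(\alpha^4\wedge1)N]^{-\frac{2s-1}{2s}}\bigr)$.
\end{enumerate}
\end{proposition}

Part~(i) recovers the fixed-lag lower bounds of~\cite{IR26,ILR26}. Part~(ii) is
the lower bound asked for in \cite[Section~3.4]{IR26}, at the rate conjectured
there. It needs a perturbation of many lags at once, which
Theorem~\ref{thm:KL} allows. It matches the non-interactive upper bound of
\cite[Proposition~1]{BKK25} up to logarithmic factors. We do not address the
removal of those factors, nor mechanisms that query the same individual several
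times.

\section{Main technical tools}\label{sec:tools}

Write $K\circ P=\int K(\cdot\mid x)P(dx)$ and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. We use
the following standard facts; see~\cite{PW25} for the first four and
\cite[Theorem~3.20]{BLM13} for the last.
\begin{enumerate}[label=(F\arabic*),topsep=3pt,itemsep=2pt]
\item\label{F:dpi} \emph{Data processing:} $\D(K\circ P\|K\circ Q)\le\D(P\|Q)$ for
every Markov kernel $K$.
\item\label{F:pinsker} \emph{Pinsker's inequality:} $\TV(P,Q)^2\le\frac12\D(P\|Q)$.
\item\label{F:chain} \emph{Chain rule:} for variables $Y,W$ with values in
standard Borel spaces, and any regular versions of the conditional laws,
\[
\D(P^{Y,W}\|Q^{Y,W})=\D(P^Y\|Q^Y)+\int\D\bigl(P^{W\mid Y=y}\,\big\|\,Q^{W\mid Y=y}\bigr)P^Y(dy).
\]
\item\label{F:gauss} \emph{Gaussian divergence:} for positive definite
$k\times k$ matrices $A,B$,
\[
2\,\D\bigl(\mathcal N(0,A)\,\|\,\mathcal N(0,B)\bigr)=\tr(B^{-1}A)-k+\log\det B-\log\det A .
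\]
\item\label{F:poincare} \emph{Gaussian Poincar\'e inequality:} if
$G\sim\mathcal N(0,\Gamma)$ and $F$ is $C^1$ with $|\nabla F|\le L$, then
$\Var F(G)\le\|\Gamma\|_{\mathrm{op}}L^2$. (Apply the case of identity covariance
to $x\mapsto F(\Gamma^{1/2}x)$.)
\end{enumerate}

\subsection{Comparison with a random subsample}

We start with one observation, following~\cite{DJW18}.

\begin{lemma}\label{lem:contraction}
If $K$ is $\alpha$-LDP, then $\D(K\circ P\|K\circ Q)\le\eta\,\D(P\|Q)$ for all laws
$P,Q$ on $\R$.
\end{lemma}

\begin{proof}
By~\ref{F:dpi} we may assume $\eta<1$. Then $\alpha<1$, so $e^\alpha-1\le2\alpha$.
For a measurable set $A$, the function $K(A\mid\cdot)$ takes values in
$[r,e^\alpha r]$, where $r=\inf_xK(A\mid x)\le(K\circ Q)(A)$. Hence
\[
|(K\circ P)(A)-(K\circ Q)(A)|\le(e^\alpha-1)\,r\,\TV(P,Q)\le2\alpha\TV(P,Q)\,(K\circ Q)(A).
\]
So $K\circ P$ has a density $L$ with respect to $K\circ Q$, and
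$|L-1|\le2\alpha\TV(P,Q)$ almost everywhere. From $\log L\le L-1$
and~\ref{F:pinsker},
\[
\D(K\circ P\|K\circ Q)\le\int(L-1)^2\,d(K\circ Q)\le4\alpha^2\TV(P,Q)^2\le2\alpha^2\D(P\|Q).\qedhere
\]
\end{proof}

Let $S$ be a random subset of $[N]$ that contains each index independently with
probability $\eta$. Write $\E_S$ for the average over $S$, and
$X_I=(X_i)_{i\in I}$ for $I\subseteq[N]$.

\begin{proposition}\label{prop:subsampling}
Let $X=(X_1,\dots,X_N)$ have an arbitrary law on $\R^N$ under each of $P$ and $Q$.
Suppose that $Z$ is generated by the same mechanism $K_{1:N}\in\Mint$ under both.
Then
\[
\D(P^Z\|Q^Z)\ \le\ \E_S\,\D\bigl(P^{X_S}\,\big\|\,Q^{X_S}\bigr).
\]
\end{proposition}

\begin{proof}
We replace the releases by raw observations one at a time, starting from the
last. Write $d(W)=\D(P^W\|Q^W)$ for any variable $W$, with $d=0$ for the empty
vector.

Fix $i\in[N]$ and $I\subseteq\{i+1,\dots,N\}$, and put $Y=(Z_{1:i-1},X_I)$. For a
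value $y=(z_{1:i-1},x_I)$ of $Y$, let $K^y=K_i(\cdot\mid\cdot,z_{1:i-1})$, which
is an $\alpha$-LDP kernel. The pair $(Y,X_i)$ is a function of $(X,Z_{1:i-1})$.
So by~\eqref{eq:model}, the conditional law of $Z_i$ given $Y=y$ is
$K^y\circ P^{X_i\mid Y=y}$ under $P$ and $K^y\circ Q^{X_i\mid Y=y}$ under $Q$.
Apply~\ref{F:chain}, then Lemma~\ref{lem:contraction}, then~\ref{F:chain} again:
\begin{align*}
d(Y,Z_i)&=d(Y)+\int\D\bigl(K^y\circ P^{X_i\mid Y=y}\,\big\|\,K^y\circ Q^{X_i\mid Y=y}\bigr)P^Y(dy)\\
&\le d(Y)+\eta\int\D\bigl(P^{X_i\mid Y=y}\,\big\|\,Q^{X_i\mid Y=y}\bigr)P^Y(dy)\\
&=(1-\eta)\,d(Y)+\eta\,d(Y,X_i).
\end{align*}
That is,
\begin{equation}\label{eq:onestep}
d(Z_{1:i},X_I)\ \le\ (1-\eta)\,d(Z_{1:i-1},X_I)+\eta\,d(Z_{1:i-1},X_{I\cup\{i\}}).
\end{equation}

For $0\le i\le N$, let $S_i=S\cap\{i+1,\dots,N\}$ and
$u_i=\E_S\,d(Z_{1:i},X_{S_i})$. Given $S_i$, the set $S_{i-1}$ equals $S_i$ with
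probability $1-\eta$ and $S_i\cup\{i\}$ with probability $\eta$. Averaging
\eqref{eq:onestep} over $I=S_i$ therefore gives $u_i\le u_{i-1}$. Hence
$d(Z)=u_N\le u_0=\E_S\,d(X_S)$.
\end{proof}

\subsection{Gaussian and two-point bounds}

The next two lemmas are classical. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{lem:gauss}
If all eigenvalues of the symmetric matrices $A$ and $B$ are at least $m>0$, then
\[
\D\bigl(\mathcal N(0,A)\,\|\,\mathcal N(0,B)\bigr)\le\frac{\|A-B\|_F^2}{2m^2}.
\]
\end{lemma}

\begin{proof}
Add the divergence in the reverse direction, which is nonnegative. The
determinants in~\ref{F:gauss} cancel, and twice the sum is
\[
\tr\bigl[(B^{-1}-A^{-1})(A-B)\bigr]=\tr\bigl[B^{-1}(A-B)\,A^{-1}(A-B)\bigr]
\le\frac{\|A-B\|_F^2}{m^2},
\]
by the Cauchy--Schwarz inequality and
$\|A^{-1}\|_{\mathrm{op}},\|B^{-1}\|_{\mathrm{op}}\le1/m$.
\end{proof}

\begin{lemma}[Le Cam]\label{lem:twopoint}
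If $\D(P\|Q)\le1/2$, then for every real statistic $T$ and all $u,v\in\R$,
\[
\E_P(T-u)^2+\E_Q(T-v)^2\ge(u-v)^2/4 .
\]
\end{lemma}

\begin{proof}
Integrate $(T-u)^2+(T-v)^2\ge(u-v)^2/2$ against the measure $P\wedge Q$. Its mass
is $1-\TV(P,Q)$, which is at least $1/2$ by~\ref{F:pinsker}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:KL}}

For $I\subseteq[N]$, the covariance matrix of $X_I$ under $f_\pm$ has eigenvalues
at least $m$, because for $x\in\R^I$,
\[
\sum_{j,k\in I}x_jx_k\gamma_{f_\pm}(j-k)
=\int_{-\pi}^\pi\Bigl|\sum_{j\in I}x_je^{\mathrm ij\lambda}\Bigr|^2f_\pm(\lambda)\,d\lambda\ \ge\ m|x|^2 .
\]
Proposition~\ref{prop:subsampling} and Lemma~\ref{lem:gauss} thus give
\[
\D\bigl(P^Z_{f_+}\,\big\|\,P^Z_{f_-}\bigr)
\le\frac1{2m^2}\,\E_S\sum_{j,k\in S}\Delta(j-k)^2
=\frac1{2m^2}\Bigl(\eta N\Delta(0)^2+2\eta^2\sum_{h=1}^{N-1}(N-h)\Delta(h)^2\Bigr),
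\]
since $\mathbb P(j,k\in S)$ equals $\eta$ for $j=k$ and $\eta^2$ for $j\ne k$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $K_{1:N}\in\Mint$ and an estimator $\hat f$.

\medskip\noindent\textit{Step 1: The hypercube.}
Set $\kappa=(1\wedge C_1)/12$, $H=\lceil n^{1/(2s+1)}\rceil$ and
$\varepsilon=\kappa H^{-s-1/2}$. For $\omega\in[-1,1]^H$, define
\begin{equation}\label{eq:cube}
f_\omega(\lambda)=\frac1{2\pi}\Bigl(1+2\varepsilon\sum_{h=1}^H\omega_h\cos(h\lambda)\Bigr).
\end{equation}
Since $s>1/2$, we have $2\varepsilon H\le2\kappa\le1/2$, so $f_\omega\ge1/(4\pi)$.
The variance is $1$, the autocovariance at lag $h\in[H]$ is
$\varepsilon\omega_h$, and it vanishes at larger lags. The Sobolev sum is at most
$2\varepsilon^2H^{2s+1}=2\kappa^2\le C_1^2$. Hence $f_\omega\in\mathcal F$.

\medskip\noindent\textit{Step 2: Neighboring vertices.}
Let $\omega,\omega'\in\{-1,1\}^H$ differ in exactly one coordinate. By
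Theorem~\ref{thm:KL} with $m=1/2$, by~\eqref{eq:n-eta}, and since $n\le H^{2s+1}$,
\[
\D\bigl(P^Z_{f_\omega}\,\big\|\,P^Z_{f_{\omega'}}\bigr)
\le4\eta^2N(2\varepsilon)^2\le64\,n\varepsilon^2\le64\kappa^2\le\tfrac12 .
\]

\medskip\noindent\textit{Step 3: Averaging over the vertices.}
Put $T_h=\int_{-\pi}^\pi\hat f(\lambda)\cos(h\lambda)\,d\lambda$. Bessel's inequality
gives
\[
\|\hat f-f_\omega\|^2\ge\frac1\pi\sum_{h=1}^H(T_h-\varepsilon\omega_h)^2 .
\]
For each $h$, group the vertices into pairs that differ only in coordinate $h$.
By Step~2 and Lemma~\ref{lem:twopoint}, the two values of
$\E_{f_\omega}(T_h-\varepsilon\omega_h)^2$ in a pair sum to at least
$\varepsilon^2$. Therefore
\[
\sup_{f\in\mathcal F}\E_f\|\hat f-f\|^2
\ \ge\ 2^{-H}\sum_{\omega\in\{-1,1\}^H}\E_{f_\omega}\|\hat f-f_\omega\|^2
\ \ge\ \frac{H\varepsilon^2}{2\pi}=\frac{\kappa^2}{2\pi}\,H^{-2s}.
\]
The theorem follows from $H\le2(1\vee n)^{1/(2s+1)}$. \qed

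\section{Proof of the upper bound}\label{sec:upper}

We prove Theorem~\ref{thm:upper}. Fix $f\in\mathcal F$. If $n<1$, then $\hat f=0$
and $2\pi\|f\|^2=\sum_h\gamma_f(h)^2\le C_0^2(1+C_1^2)$, as required. Assume from
now on that $n\ge1$.

\medskip\noindent\textit{Step 1: Variance of the empirical moments.}
We claim that
\begin{equation}\label{eq:variance}
\Var(M_h)\ \le\ \frac{6b^4+64\Lambda}{N}\ \le\ \frac{600+64\Lambda}{n},
\qquad 0\le h\le N/2 .
\end{equation}
The second inequality holds because concavity gives
$\tanh(\alpha/2)\ge(\alpha\wedge1)\tanh(1/2)$, whence $b^2\le10/(\alpha^2\wedge1)$.
For the first, write $\Var(M_h)=\E\Var(M_h\mid X)+\Var(\E[M_h\mid X])$.

Let $1\le h\le N/2$. Given $X$, the products $Z_iZ_{i+h}$ are bounded by $b^2$ in
absolute value, and those with indices $i$ and $j$ are independent unless
$i-j\in\{0,\pm h\}$. So $\Var(M_h\mid X)\le3b^4/(N-h)\le6b^4/N$. Next,
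$\E[M_h\mid X]=F(X_1,\dots,X_N)$ with
\[
F(x)=\frac1{N-h}\sum_{i=1}^{N-h}g(x_i)g(x_{i+h}).
\]
Each coordinate occurs in at most two terms, and $|g|,|g'|\le\sqrt2$. Every
partial derivative of $F$ is thus at most $4/(N-h)\le8/N$ in absolute value, so
$|\nabla F|^2\le64/N$. The operator norm of the covariance matrix of
$(X_1,\dots,X_N)$ is at most its largest absolute row sum, hence at most $\Lambda$
by~\eqref{eq:Lambda}. Now~\ref{F:poincare} gives $\Var(\E[M_h\mid X])\le64\Lambda/N$.

For $h=0$, the same argument with $F(x)=N^{-1}\sum_ig(x_i)$ gives the smaller
bound $(b^2+2\Lambda)/N$. This proves~\eqref{eq:variance}.

\medskip\noindent\textit{Step 2: Risk of $\hat f$.}
By~\eqref{eq:moments}, replacing each empirical moment by its mean in the
definition of $\hat\gamma(h)$ yields $\gamma_f(h)$. The function $\ell$ is
$e^{2C_0}$-Lipschitz on $\R$. So~\eqref{eq:variance} and the triangle inequality
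in $L^2$ give
\[
\E_f\bigl(\hat\gamma(h)-\gamma_f(h)\bigr)^2\le\frac Bn\quad(0\le h\le H),
\qquad B:=9e^{4C_0}(600+64\Lambda).
\]
By Parseval's identity, the Sobolev constraint, and $1\le H\le n^{1/(2s+1)}<H+1$,
\[
2\pi\,\E_f\|\hat f-f\|^2\le\frac{(2H+1)B}{n}+\frac{C_0^2C_1^2}{(H+1)^{2s}}
\le\bigl(3B+C_0^2C_1^2\bigr)\,n^{-\frac{2s}{2s+1}} .
\]
This proves Theorem~\ref{thm:upper}. \qed

\appendix

\section{Proof of Proposition~\ref{prop:related}}\label{app:related}

Let $\kappa=(1\wedge C_1)/12$. In each part we construct two unit-variance
densities $f_\pm\in\mathcal F$, bounded below by $1/(4\pi)$, whose privatized laws
have divergence at most $1/2$. By Lemma~\ref{lem:twopoint}, the maximal risk is
then at least one eighth of the squared difference between the two values of the
parameter.

\medskip\noindent\textit{Part (i).}
Put $n_h=(\alpha^4\wedge1)(N-h)$, $\varepsilon=\kappa h^{-s}(1\vee n_h)^{-1/2}$ and
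$f_\pm(\lambda)=\frac1{2\pi}(1\pm2\varepsilon\cos(h\lambda))$. These densities are
admissible because $2\varepsilon\le1/2$ and $2h^{2s}\varepsilon^2\le C_1^2$.
Theorem~\ref{thm:KL} bounds the divergence by
$64n_h\varepsilon^2\le64\kappa^2\le1/2$. Since $\gamma_{f_\pm}(h)=\pm\varepsilon$,
the maximal risk is at least $\varepsilon^2/2$.

\medskip\noindent\textit{Part (ii).}
Put $H=2\lceil n^{1/(2s)}\rceil$ and $\varepsilon=\kappa H^{-s-1/2}$. Let
$f_\pm=f_{\pm\omega}$ be given by~\eqref{eq:cube} with $\omega_h=\cos(h\lambda_0)$.
The verification following~\eqref{eq:cube} is valid for any $H\ge1$, so these
densities are admissible. Theorem~\ref{thm:KL} bounds the divergence by
$64n\varepsilon^2H=64\kappa^2nH^{-2s}\le1/2$.

For real $x$ and $t=\cos^2x$, we have $\cos^2x+\cos^2(2x)=4t^2-3t+1\ge7/16$.
Summing over $x=h\lambda_0$ for $1\le h\le H/2$ gives
$2\sum_{h=1}^H\cos^2(h\lambda_0)\ge7H/32\ge H/5$. Hence
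\[
f_+(\lambda_0)-f_-(\lambda_0)=\frac{2\varepsilon}\pi\sum_{h=1}^H\cos^2(h\lambda_0)
\ \ge\ \frac{\kappa}{5\pi}\,H^{1/2-s}.
\]
The claim follows from $H\le4(1\vee n)^{1/(2s)}$. \qed

\end{document}
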